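\documentclass{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rmk}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tp}{{\mathsf t}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}

\title{Classification of integrable boundary equations\\ for lattice Boussinesq-type systems}
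\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Zhang classified the integrable boundary equations of the scalar Adler--Bobenko--Suris equations within a factorization ansatz. We carry the classification over to multi-component systems and dispense with the ansatz: a boundary equation may be any nondegenerate rational map, and the involution on the lattice parameters is an unknown. The three-component lattice Boussinesq system has exactly four families of integrable boundary equations, one of which is governed by a M\"obius transformation of order three. We also obtain the complete list for the lattice modified Boussinesq system and, apart from one isolated case, for the lattice modified Gel'fand--Dikii system of every odd rank. The proofs rest on a rigidity property of boundary matrices, which we deduce from the boundary consistency.
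\end{abstract}

\section{Introduction}

A quad equation is regarded as integrable when it is consistent around a cube \cite{Nij,BS}. Under some natural assumptions, the scalar equations with this property form the Adler--Bobenko--Suris (ABS) list \cite{ABS}. If the quad-graph has a boundary, the faces along it are triangles and carry a boundary equation. Caudrelier, Cramp\'e and Zhang \cite{CCZ} call such an equation integrable when it is consistent with the bulk equation on half of a rhombic dodecahedron.

Sun and Zhang \cite{SZ} gave a classification for the ABS list. Their nondegenerate boundary equations are affine-linear in the two boundary fields, are $\ZZ_2$-symmetric, and have a dual equation with the same two properties. The integrable ones are then selected by a sufficient condition. They name the Boussinesq-type systems \cite{Hie} as a next case, and to our knowledge no classification is available there.

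This paper gives such a classification. We make no assumption on the degree or the symmetry of the boundary equation, nor on the form of its dual, and the conditions we obtain are necessary and sufficient.

\subsection{Boussinesq-type systems with a boundary}

The fields take values in a variety $X$ of dimension $d$, and the edges are oriented. A quadrilateral consists of two paths $x\xrightarrow{\alpha}y\xrightarrow{\beta}z$ and $x\xrightarrow{\beta}y'\xrightarrow{\alpha}z$ with $\alpha\ne\beta$. We consider two systems.

\begin{description}
\item[BSQ:] the lattice Boussinesq system \cite{NPCQ,TN,Hie}. Here $X=\CC^3$, $x=(u_x,v_x,w_x)$, and we put $N=3$. The equations on an edge $x\to y$ and on a quadrilateral are
\begin{equation}\label{bsq}
v_x+w_y=u_xu_y\,,\qquad (u_y-u_{y'})(w_x-u_xu_z+v_z)=\alpha-\beta\,.
\end{equation}
\item[mGD$_N$:] the lattice modified Gel'fand--Dikii system \cite{ALN,Dol,FX}. Here $X=\{x\in\CC^N: x_1\cdots x_N=1\}$ and indices are taken modulo $N$. The lattice parameters are $p,q\neq0$, and we write $\alpha=p^N$, $\beta=q^N$. There is no edge equation, and
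\begin{equation}\label{mgd}
z_i\,x_{i+1}\,(p\,y_i-q\,y_i')=y_i\,y_i'\,(p\,y_{i+1}-q\,y'_{i+1})\,.
\end{equation}
The case $N=2$ is gauge equivalent to H3($0$), and $N=3$ is the lattice modified Boussinesq system.
\end{description}

A triangle with boundary vertices $x,z$ and interior vertex $y$ has one of two patterns,
\begin{equation}
\text{I:}\quad x\xrightarrow{\alpha}y\xrightarrow{\beta}z\,,\qquad\qquad
\text{II:}\quad x\xrightarrow{\alpha}y\xleftarrow{\beta}z\,.
\end{equation}
The other two orientations give nothing new. Reversing all arrows is a symmetry when combined with $(u,v,w)\mapsto(-u,w,v)$ for BSQ and with $x_i\mapsto1/x_{-i}$ for mGD$_N$.

Let $\sigma$ be a holomorphic involution of a connected domain of lattice parameters, and let $\beta=\sigma(\alpha)\not\equiv\alpha$. For mGD$_N$ this means $q=\sigma(p)$, and we also write $\sigma$ for a local branch of $p^N\mapsto\sigma(p)^N$.

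\begin{definition}\label{def:b}
A {\bf boundary equation} is a map $z=B(x,y;\alpha)$ that completes a generic edge $x\xrightarrow{\alpha}y$ to a triangle of a fixed pattern. It is rational in the fields, with coefficients meromorphic in the lattice parameter. It is {\bf nondegenerate} if
\begin{enumerate}
\item a generic triangle $(x,y,z)$ is completed by a fourth vertex $y^*$ to a quadrilateral satisfying the bulk equations;
\item every edge of this quadrilateral is generic, that is, the maps from $(x,y)$ to $(y,z)$, $(x,y^*)$ and $(y^*,z)$ are dominant.
\end{enumerate}
A {\bf first integral} is a rational function $I$ on $X$ with $I(z)=I(x)$ for generic triangles.
\end{definition}

\subsection{Boundary consistency}

We label the half rhombic dodecahedron as in Figure \ref{fig}. By a \emph{flip} we mean the replacement of two consecutive edges by the other two edges of their quadrilateral. Starting from a generic path $x\xrightarrow{\alpha}y\xrightarrow{\gamma}o$, one can alternate $B$ and flips in two ways:
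\begin{subequations}\label{two}
\begin{align}
(x,y,o)&\xmapsto{B}(z,y,o)\mapsto(z,r,o)\xmapsto{B}(t,r,o)\mapsto(t,r',o)\,,\label{twoa}\\
(x,y,o)&\mapsto(x,y',o)\xmapsto{B}(z',y',o)\mapsto(z',r',o)\xmapsto{B}(t,r',o)\,.\label{twob}
\end{align}
\end{subequations}
For nondegenerate $B$ all steps are dominant maps, so both compositions are defined.

\begin{definition}[after \cite{CCZ}]
A nondegenerate boundary equation is {\bf integrable} if \eqref{twoa} and \eqref{twob} agree. Equivalently, the three faces at $t$ give the same value of $t$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,inner sep=2pt]
\node(x) at (2,-2){$x$}; \node(z) at (-2,-2){$z$};
\node(t) at (-2,2){$t$}; \node(zp) at (2,2){$z'$};
\node(y) at (0,-1.1){$y$}; \node(yp) at (1.1,0){$y'$};
\node(r) at (-1.1,0){$r$}; \node(rp) at (0,1.1){$r'$};
\node(o) at (0,0){$o$};
\draw[very thick](x)--(z)--(t)--(zp)--(x);
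\draw[->](x)--node[above]{\footnotesize$\alpha$}(y);
\draw[->](x)--node[left]{\footnotesize$\gamma$}(yp);
\draw[->](y)--(o); \draw[->](yp)--(o);
\draw[->](z)--(r); \draw[->](zp)--(rp);
\draw(y)--node[above]{\footnotesize$\sigma\alpha$}(z);
\draw(yp)--node[left]{\footnotesize$\sigma\gamma$}(zp);
\draw(o)--(r)--(t)--(rp)--(o);
\end{tikzpicture}
\caption{The half rhombic dodecahedron. Thin edges without arrows point away from $x$ in pattern I and towards $x$ in pattern II.}\label{fig}
\end{figure}

\subsection{Main results and earlier work}

For BSQ we prove that $\sigma(\alpha)=\mu-\alpha$, and that there are exactly one family of integrable boundary equations in pattern I and three in pattern II (Theorem \ref{th:bsq}). The family in pattern I is
\[
u_z=\fm(u_x)\,,\qquad (w_x-u_xu_z+v_z)\big(u_y-\fm^2(u_x)\big)=\alpha-\xi\,,
\]
where $\fm$ is a M\"obius transformation with $\fm^3=\mathrm{id}$. It takes the place of the M\"obius involutions of \cite{SZ}.

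For mGD$_N$ with $N$ odd we prove that $\sigma(p)=\mu/p$ or $\sigma(p)=-p$. We list all integrable boundary equations, except those with $N\ge5$, pattern II and $\sigma(p)=-p$ (Theorem \ref{th:mgd}). In particular the list is complete for $N=3$.

Boundary matrices go back to Sklyanin \cite{Skl}. For scalar quad equations, Caudrelier, van der Kamp and Zhang \cite{CVZ} obtained them from a dual boundary equation, assumed to be affine-linear. Lemma \ref{lem:zc} adapts their argument. The new steps are that this linearity follows from the consistency (Theorem \ref{th:lin}) and that the boundary matrix is rigid (Theorem \ref{th:rig}).

Some multi-component examples are known on the side of reflection maps. Kuniba, Okado and Yamada \cite{KOY} gave reflection maps for the Yang--Baxter map underlying \eqref{mgd}. Theirs have $\beta=\alpha$, which is excluded here as it is in \cite{SZ}. Li and Caudrelier \cite{LC} construct reflection maps from factorization problems with an involution.

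\subsection{Plan of the paper}

Section \ref{sec:K} establishes the properties of boundary matrices that are common to both systems. Section \ref{sec:bsq} contains the classification for BSQ, and Section \ref{sec:mgd} that for mGD$_N$. Section \ref{sec:con} says what remains open.

\section{Boundary matrices and their rigidity}\label{sec:K}

\subsection{Lax matrices}

Let $\Lambda=E_{12}+\dots+E_{N-1,N}+\lambda E_{N1}$, so that $\Lambda^N=\lambda$. We give $\lambda^kE_{ij}$ the \emph{degree} $Nk+j-i$. The symbol $O_\infty(k)$ stands for a series at $\lambda=\infty$ with terms of degree $\le k$, and $O_0(k)$ for a series at $\lambda=0$ with terms of degree $\ge k$. Transposition is written $^\tp$.

For BSQ, the Lax matrix of $x\xrightarrow{\alpha}y$ is
\begin{equation}\label{Lb}
L_{xy}=\begin{pmatrix}-u_y&1&0\\-v_y&0&1\\ \lambda-\alpha-u_xv_y+w_xu_y&-w_x&u_x\end{pmatrix}
=g_y^{-1}\Lambda\big(1+O_\infty(-3)\big)g_x\,,
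\end{equation}
where $g_x=1+U_x/\lambda$ and $U_x=u_xE_{13}+v_xE_{23}-w_xE_{12}$. The second form follows on expanding $g_yL_{xy}-\Lambda g_x$ and using the edge equation. For mGD$_N$, with $a_i=p\,y_i/x_i$, it is
\begin{equation}\label{Lm}
L_{xy}=\Lambda-\diag(a_i)=\Lambda\big(1+O_\infty(-1)\big)=-\diag(a_i)\big(1+O_0(1)\big)\,.
\end{equation}
We use the following standard properties.

\begin{description}
\item[Edges:] $\det L_{xy}=\pm(\lambda-\alpha)$. Let $\psi$ and $\phi$ span the right and left kernels of $L_{xy}(\alpha)$. For BSQ, $\psi=(1,u_y,v_y)^\tp$ and $\phi=(w_x,-u_x,1)$. For mGD$_N$, $\psi_{i+1}=a_i\psi_i$ and $\phi_{i-1}=a_i\phi_i$. Thus $\psi$ identifies the $\alpha$-edges leaving a given vertex with a dense open subset of $\PP^{N-1}$, and $\phi$ does the same for the $\alpha$-edges entering it.

\item[Quadrilaterals:] the bulk equations are equivalent to $L_{yz}L_{xy}=L_{y'z}L_{xy'}$. Two consecutive edges lie in at most one quadrilateral. For $x\to y\to z$ this holds because $\ker(L_{yz}L_{xy})(\beta)$ determines $y'$, and in the other cases it is read off from \eqref{bsq} and \eqref{mgd}. By a dimension count, flips are therefore birational.

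\item[Special points:] we call $\infty$ special for BSQ, and $0,\infty$ special for mGD$_N$. All other points of $\PP^1$ are \emph{ordinary}. For $P\in\PP^1$, let $\cA_P$ be the space of traceless matrix power series at $P$, subject at the special points to
\[
\text{BSQ:}\ \ O_\infty(-3)\,,\qquad\qquad \text{mGD}_N\text{:}\ \ O_\infty(-1)\,,\ \ O_0(1)\,.
\]
Let $m_P$ be the codimension of $\cA_P$ among all traceless power series, and put
\[
n=N^2-1\,,\qquad \nu=N(N+1)/2-1\,.
\]
Then $m_\infty=11$ for BSQ and $m_0=m_\infty=\nu$ for mGD$_N$. In both cases the $\cA_P$ define a vector bundle $\cA$ on $\PP^1$ of rank $n$ and degree $-(n+d)$.
\end{description}

\subsection{Boundary consistency as a zero curvature condition}

The \emph{transport} $M$ along a path is the ordered product of the matrices $L$ over forward edges and $L^{-1}$ over backward edges. It is unchanged by flips. Suppose that the parameters along the path are distinct. The \emph{direction} of $M$ at a parameter $\delta$ is $\ker M(\delta)$ if the $\delta$-edge is forward, and $\ker M^{-\tp}(\delta)$ if it is backward. Given the first vertex, the orientations and the parameters, the directions determine the path edge by edge.

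The transport along a triangle is $T=L_{yz}L_{xy}$ in pattern I and $T=L_{zy}^{-1}L_{xy}$ in pattern II. Put $T^\sharp=T$ in pattern I and $T^\sharp=T^{-\tp}$ in pattern II. The direction of $T$ at $\alpha$ is the vector $\psi$ of the edge $xy$, and its direction at $\beta$ describes the edge $xy^*$. A nondegenerate boundary equation thus defines, and is defined by, the dominant rational map
\[
K_x(\alpha):\ \PP^{N-1}\dashrightarrow\PP^{N-1}\,,\qquad \psi\mapsto\text{direction of $T$ at $\beta$}\,.
\]
This is the dual boundary equation. At this stage it may be nonlinear.

\begin{lemma}\label{lem:zc}
A nondegenerate boundary equation is integrable if and only if generic triangles satisfy
\begin{equation}\label{zc}
K_z(\lambda)\circ T(\lambda)=T^\sharp(\sigma\lambda)\circ K_x(\lambda)\,.
\end{equation}
Conversely, let $K_x(\lambda)$ be invertible matrices, and define $y^*$ by the direction $K_x(\alpha)\psi$. If the fourth vertex $z$ exists generically and \eqref{zc} holds projectively, then $(x,y)\mapsto z$ is nondegenerate and integrable.
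\end{lemma}

\prf
Let $M_1$ be the transport along $x,y,z,r,t$ in \eqref{twoa}, and $M_2$ that along $x,y',z',r',t$ in \eqref{twob}. Each equals the transport along its own final path $x,y,o,r',t$. These two paths share their first two edges. So they coincide if and only if $M_1$ and $M_2$ have the same directions at $\sigma\gamma$ and $\sigma\alpha$.

Let $\psi'$ be the common direction at $\gamma$. At $\sigma\gamma$, the direction of $M_2$ is $K_x(\gamma)\psi'$, and that of $M_1$ is $T^\sharp(\sigma\gamma)^{-1}K_z(\gamma)T(\gamma)\psi'$. Their equality is \eqref{zc} at $\lambda=\gamma$. The condition at $\sigma\alpha$ is \eqref{zc} for the triangle $(x,y',z')$.

For the converse it remains to check nondegeneracy. The edge $xy^*$ is generic because $K_x(\alpha)$ is invertible. In pattern I, evaluate \eqref{zc} at $\lambda=\alpha$. In pattern II, write it as $K_xT^{-1}\propto T(\sigma\lambda)^\tp K_z$ and take the residue at $\alpha$. In both cases $K_z(\alpha)$ relates the vectors describing the two edges at $z$. Either of these edges therefore determines the other, and hence the quadrilateral. Finally, an injective rational map between irreducible varieties of equal dimension is dominant.
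\finprf

\subsection{Linearity and rigidity}

In this subsection $N\ge2$ is arbitrary. For a traceless matrix, put $\Xi^\sharp=\Xi$ in pattern I and $\Xi^\sharp=-\Xi^\tp$ in pattern II.

\begin{theorem}\label{th:lin}
For a nondegenerate integrable boundary equation, $K_x(\lambda)$ is a projective transformation, given by a {\bf boundary matrix} that is rational in $x$ and $\lambda$. Moreover $\sigma$ is a M\"obius involution of $\lambda$, and
\begin{equation}
(\theta\,\Xi)(\lambda)=K_x(\lambda)^{-1}\,\Xi^\sharp(\sigma\lambda)\,K_x(\lambda)
\end{equation}
is an involution of $\fsl_N(\CC(\lambda))$.
\end{theorem}

\prf
\emph{Step 1: variations of a triangle.} Fix a generic $x$. Take a generic triangle with first vertex $x$ and parameter $\alpha$, and vary it with $z$ fixed and $\alpha$ free. Denote the derivative by a dot, and let $\Xi$ be the traceless part of $T^{-1}\dot T$. It has at most simple poles at $\alpha$ and $\beta$, and no other poles. By \eqref{Lb} and \eqref{Lm},
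\begin{equation}\label{Xi}
\text{BSQ:}\ \ \Xi=\dot U_x/\lambda+O_\infty(-3)\,,\qquad
\text{mGD}_N\text{:}\ \ \Xi=O_\infty(-1)\,,\ \ \Xi=-\diag(\dot x_i/x_i)+O_0(1)\,.
\end{equation}
Hence $\dot x$ is a linear function of $\Xi$, which vanishes exactly when $\Xi\in\cA_P$ at the special points.

Write $T=LM$, where $L$ belongs to the edge $y^*\xrightarrow{\alpha}z$ and $M$ is regular and invertible at $\alpha$. Let $\phi$ span the left kernel of $L(\alpha)$. Up to a nonzero factor, the residue of $T^{-1}\dot T$ at $\alpha$ is $\psi\,\phi\dot L(\alpha)M(\alpha)$. Differentiating $\phi L(\alpha)=0$ gives
\[
\phi\dot L(\alpha)=-\dot\phi\,L(\alpha)-\dot\alpha\,\phi\,\partial_\lambda L(\alpha)\,.
\]
By nondegeneracy, $\dot\phi$ and $\dot\alpha$ are arbitrary. Since the zero of $\det L$ is simple, the right-hand side is then an arbitrary row vector. Let $W_\alpha$ be the span of all $\Xi$ obtained from triangles with the given $x$ and $\alpha$. As $\psi$ is generic,
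\begin{equation}\label{onto}
\operatorname{res}_\alpha:W_\alpha\to\fsl_N\quad\text{is surjective.}
\end{equation}

\emph{Step 2: linearity.} Let $[\Xi]$ be the vector field on $\PP^{N-1}$ generated by $\Xi$. Differentiating $K_x=T^\sharp(\sigma\lambda)^{-1}\circ K_z\circ T$ gives
\[
\dot K_x(\lambda)=dK_x(\lambda)\,[\Xi(\lambda)]-[\Xi^\sharp(\sigma\lambda)]\circ K_x(\lambda)\,.
\]
Here $dK_x$ is the differential on $\PP^{N-1}$, and $\dot K_x$ is the derivative in the direction $\dot x$. The left-hand side is regular at $\lambda=\alpha$. Taking residues and using \eqref{onto}, we see that $K_x(\alpha)$ carries every projective vector field to a projective vector field.

Being dominant, $K_x(\alpha)$ is locally biholomorphic at a generic point. It therefore induces an automorphism of $\fsl_N$ that maps isotropy algebras of points to isotropy algebras of points. An outer automorphism would map them to isotropy algebras of hyperplanes, so this one is conjugation by a matrix. A point is determined by its isotropy algebra, so $K_x(\alpha)$ is given by that matrix. The last identity now reads
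\begin{equation}\label{key}
\Xi-\theta\,\Xi=\text{traceless part of }K_x^{-1}\dot K_x\,,
\end{equation}
and it holds by linearity on $W=\sum_\alpha W_\alpha$. In particular, the elements of $W$ with $\dot x=0$ are $\theta$-invariant.

\emph{Step 3: the involution.} The residues at $\alpha$ of the invariant elements of $W_\alpha$ form a space of dimension at least $n-d>n/2$. The trace form cannot vanish on such a space. So for some invariant $\Xi\in W_\alpha$ the rational function $f=\tr\Xi^2$ has a pole at $\alpha$. It has no poles outside $\{\alpha,\sigma\alpha\}$, and $f\circ\sigma=f$.

By L\"uroth's theorem, the $\sigma$-invariant rational functions form a field $\CC(\pi)$, and $\deg\pi\ge2$ because $\sigma\ne\mathrm{id}$. The poles of $f$ include the whole fibre of $\pi$ through the generic point $\alpha$. Hence $\deg\pi=2$, and $\sigma$ is the deck transformation of $\pi$.

\emph{Step 4: rationality.} Finitely many spaces $W_{\alpha_i}$ produce all values that $\dot x$ takes on $W$. For a further generic $\alpha$, any element of $W_\alpha$ can be corrected by elements of these spaces so that $\dot x=0$. This does not change its residue at $\alpha$. By \eqref{onto}, we obtain a basis of $\fsl_N(\CC(\lambda))$ consisting of invariant elements. It follows that $\theta^2=1$ and that conjugation by $K_x$ is rational in $\lambda$.

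Normalize one entry of $K_x$ to $1$. The other entries are rational in $x$, and their coefficients can be recovered by linear algebra from their values at finitely many generic points $x$. These values lie in $\CC(\lambda)$, so $K$ is jointly rational.
\finprf

We keep $x$ generic. The $\theta$-invariant sections of $\pi_*\cA$ form a vector bundle $\cS$ of rank $n$ on the $\pi$-line. Define the \emph{defect} $\Delta_P$ as the length at $P$ of the cokernel of $\pi^*\cS\to\cA$. In other words, $\Delta_P$ is the codimension in $\cA_P$ of the submodule generated by the invariant local sections of $\cA$.

\begin{theorem}\label{th:rig}
For a nondegenerate integrable boundary equation the following hold.
\begin{enumerate}
\item Let $\eta\in\fsl_N(\CC(\lambda))$. If near every fibre of $\pi$ one can write $\eta=\Xi-\theta\,\Xi$ with a local section $\Xi$ of $\cA$, then $\eta=0$.
\item $\sum_P\Delta_P\le n+d$. If there is a nonconstant first integral, then $\sum_P\Delta_P\le n+d-2$.
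\end{enumerate}
\end{theorem}

\prf
Take $k$ so large that $H^1(\cS(k))=0$. Realize the twist by allowing simple poles at generic points $\alpha_i,\sigma\alpha_i$, $i=1,\dots,k$.

1. The kernel of $1-\theta$ on $\pi_*\cA$ is $\cS$, and $\eta$ is a global section of the image sheaf. So $\eta=\Xi_1-\theta\,\Xi_1$ for a section $\Xi_1$ of $\cA$ with poles as allowed. By \eqref{onto}, some $\Xi_2\in\sum_iW_{\alpha_i}$ has the same residues at the $\alpha_i$. Put $\Xi_3=\Xi_1-\Xi_2$. By \eqref{key}, both $\Xi_3$ and $\Xi_3-\theta\,\Xi_3$ are regular at $\alpha_i$. Hence $\Xi_3$ is also regular at $\sigma\alpha_i$, so it is constant. By \eqref{Xi} it is zero. Thus $\Xi_2=\Xi_1$ has $\dot x=0$, and $\eta=0$ by \eqref{key}.

2. Let $\rho\le d$ be the rank of $\Xi\mapsto\dot x$ on $W$. A first integral $I$ satisfies $dI(\dot x)=0$, so $\rho\le d-1$ if $I$ is nonconstant. The elements of $\sum_iW_{\alpha_i}$ with $\dot x=0$ are sections of $\cS(k)$. By Riemann--Roch, $\deg\cS+n(k+1)\ge nk-\rho$. On the other hand, $2\deg\cS=-(n+d)-\sum\Delta_P$. Therefore $\sum\Delta_P\le n-d+2\rho$.
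\finprf

\subsection{Local form of the boundary matrix}

From now on $N\ge3$ is odd. Let $J=\diag(1,-1,\dots,-1,1)$, so that $\Lambda(-\lambda)=-J\Lambda(\lambda)J$.

\begin{lemma}\label{lem:I}
In pattern I one has $\sigma(\lambda)=\mu-\lambda$ and, up to a scalar, $K_x=J+O_\infty(-1)$. Let $\Xi\in\cA_0$ be a polynomial such that $\Xi-\theta\,\Xi$ is $O_\infty(-2)$ for BSQ, or $O_\infty(0)$ for mGD$_N$. Then $\theta\,\Xi=\Xi$.
\end{lemma}

\prf
We have $K_z\propto T(\sigma\lambda)K_xT(\lambda)^{-1}$. If $\sigma(\infty)\ne\infty$, the orders of $\det K_z$ and $\det K_x$ at $\infty$ differ by $2$ modulo $N$. This is impossible, because both $x$ and $z$ are generic. So $\sigma(\lambda)=\mu-\lambda$.

By the Iwahori--Bruhat decomposition \cite{IM}, $K_x=(1+O_\infty(-1))\,G_x\,(1+O_\infty(-1))$ for a unique matrix $G_x$ with one nonzero entry, a monomial in $\lambda$, in each row and column. Write $JG_x=\sum_i\delta_iE_{ii}\Lambda^{j_i}$. The exponents $j_i$ do not depend on the generic point $x$. Since $T=\Lambda^2(1+O_\infty(-1))$, we get
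\[
JG_z=f\,\Lambda^2JG_x\Lambda^{-2}\,,
\]
and determinants show that the scalar $f$ does not depend on $\lambda$. Thus $j_i=j_{i+2}$, so all $j_i$ equal some $j$.

As $\theta^2=1$, the matrix $K_x(\sigma\lambda)K_x(\lambda)$ is scalar. Hence $N$ divides $2j$, and we may normalize $K_x$ so that $j=0$ and $\delta_1=1$. For the same reason $\delta_i=\pm1$, so the $\delta_i$ do not depend on $x$. Now $\delta_i=f\delta_{i+2}$ with $f=\pm1$ and $f^N=1$. This gives $\delta_i=1$ for all $i$.

It follows that $\theta$ multiplies a leading term of degree $k$ at $\infty$ by $(-1)^k$. The anti-invariant matrix $\eta=\Xi-\theta\,\Xi$, if nonzero, thus has odd leading degree. So $\eta\in\cA_\infty$ by the hypothesis. Near $\infty$ we write $\eta=\eta/2-\theta(\eta/2)$, and Theorem \ref{th:rig} gives $\eta=0$.
\finprf

For pattern II write $M^*(\lambda)=M(\sigma\lambda)^\tp$. The relation $\theta^2=1$ says that $K^*\propto K$, and \eqref{zc} says that
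\begin{equation}\label{dress}
K_z\propto K':=(T^*)^{-1}K_x\,T^{-1}\,.
\end{equation}
The next observation is the usual cancellation of poles in the dressing method \cite{ZS}.

\begin{lemma}\label{lem:dress}
Let $K_x$ be any rational matrix with $K_x^*\propto K_x$ that is regular and invertible at $\alpha,\beta$. Let $T$ be of pattern II, with directions $\psi$ and $K_x(\alpha)\psi$. Then $K'$ is regular and invertible at $\alpha$ and $\beta$.
\end{lemma}

\prf
The residue of $T^{-1}$ at $\alpha$ has image $\psi$. The matrix $(T^*)^{-1}$ is regular at $\alpha$, with kernel $K_x(\alpha)\psi$. So $K'$ is regular at $\alpha$, and by symmetry at $\beta$. It is invertible there because $\det T\det T^*$ is constant.
\finprf

Let $s_1,\dots,s_N$ be the exponents of the Smith form of $K=K_x$ at $P$. We call $P$ \emph{singular} if they are not all equal. At a fixed point of $\sigma$ we choose a coordinate $\zeta$ with $\sigma\zeta=-\zeta$, and normalize $K$ so that $K^*=K$. (If $K^*=fK$, take $(1+f)K$, or $\zeta K$ when $f=-1$.) We then put
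\[
\varepsilon=\sum_{a<b}|s_a-s_b|-\#\{a: s_a\text{ odd}\}\,.
\]

\begin{lemma}\label{lem:II}
In pattern II the defects have the following properties.
\begin{enumerate}
\item If $\sigma P\ne P$, then $\Delta_P+\Delta_{\sigma P}\ge|m_P-m_{\sigma P}|$. If both points are ordinary and $P$ is singular, then $\Delta_P+\Delta_{\sigma P}\ge2(N-1)$.
\item At an ordinary fixed point, $\Delta_P=\nu+\varepsilon\ge\nu$. Equality holds exactly when the exponents are $(0,j,\dots,j)$ with $j\in\{0,1,-1\}$, up to a common even shift. For $N=3$, $\varepsilon$ is divisible by $4$.
\item At a special fixed point of mGD$_N$, $\Delta_P>0$.
\item Let $N=3$, $\sigma(\lambda)=-\lambda$, and let $P$ be special. Choose $j$ so that $\tilde K=(\Lambda^{-j})^*K\Lambda^{-j}$ has determinant of order $0$ at $P$. Then either $\Delta_P\ge8$, or $\tilde K$ is regular at $P$ with an invertible symmetric value $C$. In the latter case $\Delta_P=4$ if
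\begin{equation}\label{iso}
C_{33}=C_{23}=0\quad(P=\infty)\,,\qquad C_{11}=C_{12}=0\quad(P=0)\,,
\end{equation}
and $\Delta_P=6$ otherwise.
\end{enumerate}
\end{lemma}

\prf
1. Here $\Delta_P=\dim\cA_P/(\cA_P\cap\theta\cA_{\sigma P})$. Conjugation by $K$ has determinant $1$, so $\Delta_P-\Delta_{\sigma P}=m_{\sigma P}-m_P$. For ordinary points, the Smith form gives $\Delta_P=\sum_{a<b}|s_a-s_b|$.

2. Let $P$ be any fixed point. Gram--Schmidt orthogonalization over $\CC[[\zeta]]$ brings $K$ to the form $\bigoplus_s\zeta^sC_s$ (the Jordan splitting, cf.\ \cite{Jac}). Each $C_s$ is constant and invertible, symmetric for even $s$ and antisymmetric for odd $s$. In particular, odd exponents come in equal pairs.

Let $\cR$ be the set of invariant elements of $\fsl_N[[\zeta]]$. We compute the codimension of its $\CC[[\zeta]]$-span. A diagonal block of size $k$ contributes the dimension of its anti-invariant constant matrices, which is $k(k+1)/2$ for even $s$ and $k(k-1)/2$ for odd $s$. Two exponents $s_a<s_b$ give a pair of entries $(f(\zeta),\pm\zeta^{s_b-s_a}f(-\zeta))$, which contributes $1+s_b-s_a$. After removing the trace, the total is $\nu+\varepsilon$. A $\CC[[\zeta^2]]$-submodule of codimension $k$ in $\cR$ has a span of codimension $2k$ in that of $\cR$. Hence
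\begin{equation}\label{defect}
\Delta_P=\nu+\varepsilon-m_P+2\dim\cR/(\cR\cap\cA_P)\,.
\end{equation}
At an ordinary point this is $\nu+\varepsilon$. If $k$ exponents are odd, then $k<N$ and $\sum_{a<b}|s_a-s_b|\ge k(N-k)\ge k$. This gives $\varepsilon\ge0$ and the cases of equality. For $N=3$, either all exponents are even and $\varepsilon=2(s_{\max}-s_{\min})$, or they are $(s,s,s')$ with $s-s'$ odd and $\varepsilon=2|s-s'|-2$.

3. Let $\fk$ be the space of values of $\cR$ at $P$. It has dimension $N(N-1)/2+k$, and it contains the orthogonal or symplectic algebra of each $C_s$. Let $\fn$ be the strictly lower triangular matrices if $P=\infty$, and the strictly upper triangular ones if $P=0$. For mGD$_N$, formula \eqref{defect} becomes
\[
\Delta_P=\varepsilon+2\dim\fk/(\fk\cap\fn)\,.
\]
If $\varepsilon=0$, then $\fk$ contains $\mathfrak{so}_N$ or $\mathfrak{sp}_{N-1}$, so it does not lie in $\fn$.

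4. Conjugation by $\Lambda$ preserves $\cA_P$, so we may replace $K$ by $\tilde K$, whose exponents sum to $0$. Let $\fp$ be the space of values of the anti-invariant elements of $\fsl_3[[\zeta]]$, and $\fb$ the traceless lower triangular matrices. For BSQ, formula \eqref{defect} becomes
\[
\Delta_\infty=\varepsilon-6+2\dim\fk+2\dim\fp/(\fp\cap\fb)\,.
\]
If the exponents are not all zero, then either $\varepsilon\ge8$, or they are $\pm(1,1,-2)$. In the second case $\varepsilon=4$, $\dim\fk=5$, and $\fk$ contains a copy of $\fsl_2$, which meets $\fn$ in dimension at most $1$. So $\Delta_P\ge8$ for both systems.

If the exponents are zero, then $\fk=\mathfrak{so}(C)$, $\fp=\fk^\perp$ and $\fb=\fn^\perp$. Both formulas give $\Delta_P=6-2\dim(\fk\cap\fn)$. Finally, $\fk\cap\fn$ has dimension $1$ if the flag preserved by $\fn$ consists of an isotropic line and its orthogonal plane, which is \eqref{iso}. Otherwise it is zero.
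\finprf

\section{Classification for the lattice Boussinesq system}\label{sec:bsq}

For BSQ, $n+d=11$. In pattern II, $\sigma(\infty)\ne\infty$ would give $\sum\Delta_P\ge11+2\cdot5$ by Lemma \ref{lem:II}. Together with Lemma \ref{lem:I}, this shows that $\sigma(\lambda)=\mu-\lambda$ in both patterns. A common shift of all parameters is a symmetry, so we take $\mu=0$ and $\beta=-\alpha$ in the derivations.

\subsection{Pattern I}

By Lemma \ref{lem:I}, $K_x(\infty)$ is a lower triangular involution with diagonal $J$. Thus
\[
K_x(\infty)=1-2\Pi\,,\qquad \Pi=(0,1,b)^\tp(-a,1,0)\,,
\]
with $a,b$ rational in $x$. Conjugation by a constant lower unitriangular matrix preserves the spaces $O_\infty(k)$, so for the moment we may assume $K_x(\infty)=J$. We apply Lemma \ref{lem:I} three times.
\begin{enumerate}
\item The matrix $E_{31}$ has degree $-2$, so it is invariant. Hence $K_x$ commutes with it, which makes $K_x$ lower triangular with equal first and last diagonal entries.
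\item For a constant traceless diagonal $\Xi$, the matrix $\Xi-\theta\,\Xi=K_x^{-1}[K_x,\Xi]$ is now lower triangular and vanishes at $\infty$. So it is zero. Up to a scalar, $K_x=\diag(1,f,1)$ with $f=-1-2\xi/\lambda+\cdots$ for some $\xi$.
\item For $\Xi=(\xi-\lambda)E_{21}$ we have $\theta\,\Xi=f^{-1}(\xi+\lambda)E_{21}=\Xi+O_\infty(-4)$. So $f=(\xi+\lambda)/(\xi-\lambda)$.
\end{enumerate}
Undoing the conjugation, we find
\begin{equation}\label{KI}
K_x=1+\frac{2\lambda}{\xi-\lambda}\,\Pi\,.
\end{equation}
Then $(u_{y^*}-u_y,\,v_{y^*}-v_y)=\frac{2\alpha(u_y-a)}{\xi-\alpha}\,(1,b)$, and \eqref{bsq} gives
\begin{equation}\label{eqI}
u_z=b\,,\qquad \Gamma:=w_x-u_xu_z+v_z=\frac{\alpha-\xi}{u_y-a}\,.
\end{equation}

It remains to impose \eqref{zc}. Put $\kappa=\alpha-u_y\Gamma=\xi-a\Gamma$. Multiplying out, we get $T=T_0+\lambda T_1$ with
\[
T_0=\begin{pmatrix}w_z&-u_z&1\\ u_xw_z-\kappa&-u_xu_z-\Gamma&u_x\\ *&\kappa-v_xu_z&v_x\end{pmatrix},\qquad T_1=E_{21}+E_{32}\,.
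\]
Hence $T_0(0,1,b)^\tp=(0,-\Gamma,\kappa)^\tp$ and $(-u_x,1,0)T_0=(-\kappa,-\Gamma,0)$. With $\Pi'=(0,1,a)^\tp(-u_x,1,0)$, it follows that
\[
T_0\Pi-\Pi'T_0=\xi T_1\,,\qquad T_1\Pi+\Pi'T_1=T_1\,.
\]
These two identities say that $T(-\lambda)K_xT(\lambda)^{-1}$ is the matrix \eqref{KI} with $\Pi'$ in place of $\Pi$. So \eqref{zc} is equivalent to
\begin{equation}\label{cyc}
a(z)=u_x\,,\qquad b(z)=a(x)\,,\qquad \xi(z)=\xi(x)\,.
\end{equation}
For fixed $x$, the vertex $z$ fills a dense subset of the plane $u=b(x)$. By nondegeneracy this is a generic plane $u=\mathrm{const}$. Therefore $a$, $b$ and $\xi$ depend on $u$ only. Writing $b=\fm(u)$, we see that \eqref{cyc} means $a=\fm^2(u)$, $\fm^3=\mathrm{id}$ and $\xi\circ\fm=\xi$. In particular, the rational map $\fm$ is a M\"obius transformation.

\subsection{Pattern II}

Put $\phi=(K_x(\alpha)\psi)^\tp$ and $\Pi=\psi\phi/(\phi\psi)$. The denominator is generically nonzero, since an invertible matrix of odd size is not antisymmetric. The equations \eqref{bsq} on the quadrilateral with first vertex $y^*$ give
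\begin{equation}\label{eqII}
u_z-u_x=\frac{2\alpha\,\phi_3}{\phi\psi}\,,\qquad w_z-w_x=-\frac{2\alpha\,\phi_2}{\phi\psi}\,,\qquad v_z-v_x=u_y(u_z-u_x)\,.
\end{equation}
By \eqref{Lb} we have $T(\infty)=1$. The two directions of $T$ then give $T=1-2\alpha\Pi/(\lambda+\alpha)$, so that $T(0)=T(0)^{-1}=1-2\Pi$.

By Lemma \ref{lem:II}, $\Delta_0\ge5$ and $\Delta_\infty\ge4$. The bound $\sum\Delta_P\le11$ leaves no singular point in $\CC^*$, and it forces $\Delta_0=5$ and $\Delta_\infty\le6$. So we can take $K_x=K_x^*$ to be a Laurent polynomial with exponents $(0,j,j)$ at $0$ and $\det K_x\propto\lambda^{2j}$, where $j\in\{0,1,-1\}$. Moreover $(\Lambda^{-j})^*K_x\Lambda^{-j}$ has an invertible value $C_x$ at $\infty$.

Let $n_x$ be the value of $\Lambda^jg_x\Lambda^{-j}$ at $\infty$. By \eqref{Lb} and \eqref{dress}, the ratios of the entries of
\[
\hat C_x=n_x^{-\tp}C_x\,n_x^{-1}
\]
are first integrals. In each of the three cases below, Lemma \ref{lem:dress} lets us compute $K'$ from its behaviour at $0$ and $\infty$.

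\begin{description}
\item[Case $j=0$:] $K_x$ is a symmetric matrix independent of $\lambda$, and $K'=K_x$. So \eqref{dress} holds exactly when the ratios of the entries of $K_x$ are first integrals.

\item[Case $j=1$:] $K_x$ is a polynomial and $K_x(0)=kk^\tp$ has rank one. Its $(1,1)$ entry has degree at most $2$ in $\lambda$, the rest of its first row and column has degree at most $1$, and the remaining block is constant. That block is the upper left block of $C_x$, so $(C_x^{-1})_{33}=0$.

Here $n_x=1-w_xE_{31}+u_xE_{32}$. Hence the quadratic form $\hat C_x^{-1}$ vanishes on $(w_x,-u_x,1)$ for generic $x$. No constant nonzero form does this, so there is a nonconstant first integral. By Theorem \ref{th:rig}, $\Delta_\infty=4$. Then \eqref{iso} gives, after rescaling,
\[
K_x=kk^\tp+\lambda\,l\,(E_{12}-E_{21})\,,\qquad k_3=1\,,\quad l\ne0\,.
\]
With $\omega=k^\tp\psi$ we have $\phi=\omega k^\tp+\alpha l(u_y,-1,0)$ and $\phi\psi=\omega^2$. So \eqref{eqII} reads
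\[
u_z-u_x=2\alpha/\omega\,,\qquad w_z-w_x=(u_z-u_x)\big(\tfrac l2(u_z-u_x)-k_2\big)\,.
\]
The matrix $K'$ has the same form, with the same $l$ and with
\[
k'=(2\Pi^\tp-1)k=k+l\,(v_z-v_x,\ u_x-u_z,\ 0)^\tp\,.
\]
Thus \eqref{dress} holds exactly when $l$, $c_1=k_2+lu_x$ and $c_2=k_1-lv_x$ are first integrals.

\item[Case $j=-1$:] now $K_x^{-1}$ is a polynomial of rank one at $0$, and its third row and column play the role of the first ones above. Its constant block is the lower right block of $C_x^{-1}$, so $(C_x)_{11}=0$. Here $n_x=1+u_xE_{21}+v_xE_{31}$, so $\hat C_x$ vanishes on $(1,u_x,v_x)^\tp$. As before $\Delta_\infty=4$, and \eqref{iso} gives
\[
K_x^{-1}=hh^\tp+\lambda\,l\,(E_{23}-E_{32})\,,\qquad h_1=1\,,\quad l\ne0\,.
\]
From $\psi=K_x(\alpha)^{-1}\phi^\tp$ we get $\phi h=1$ and $\phi\psi=1$. Then \eqref{eqII} gives
\[
\psi=h+\tfrac l2\,(0,\ u_z-u_x,\ w_z-w_x)^\tp\,.
\]
The inverse of $K'$ has the same form, with the same $l$ and with $h'=(2\Pi-1)h=2\psi-h$. Thus \eqref{dress} holds exactly when $l$, $c_1=h_2-lu_x$ and $c_2=h_3-lw_x$ are first integrals.
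\end{description}

In both patterns, the conditions found are equivalent to \eqref{zc}. By Lemma \ref{lem:zc} they are therefore sufficient as well as necessary. Restoring $\mu$, we arrive at the classification.

\begin{theorem}\label{th:bsq}
Every nondegenerate integrable boundary equation of the lattice Boussinesq system has $\beta=\sigma(\alpha)=\mu-\alpha$. For each $\mu\in\CC$, these equations are exactly those of Table \ref{tab}. The coefficients $\xi,l,c_1,c_2$ and those of $F$ are arbitrary constants or, more generally, first integrals, subject to the conditions in the table.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|l|l}
pattern & boundary equation & conditions\\ \hline
I & $u_z=\fm(u_x)$ & $\fm$ M\"obius,\\
 & $(w_x-u_xu_z+v_z)(u_y-\fm^2(u_x))=\alpha-\xi$ & $\fm^3=\mathrm{id}$\\ \hline
II, $j=0$ & $u_z-u_x=\frac12(\alpha-\beta)\,(\partial_v\log F)(u_y,v_y)$ & $F(u,v)=0$ a\\
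 & $w_z-w_x=-\frac12(\alpha-\beta)\,(\partial_u\log F)(u_y,v_y)$ & nondegenerate conic\\ \hline
II, $j=1$ & $(u_z-u_x)(v_y-l\,w_y+c_1u_y+c_2)=\alpha-\beta$ & $l\ne0$\\
 & $w_z-w_x=(u_z-u_x)\big(\frac l2(u_x+u_z)-c_1\big)$ & \\ \hline
II, $j=-1$ & $u_y=\frac l2(u_x+u_z)+c_1\,,\quad v_y=\frac l2(w_x+w_z)+c_2$ & $l\ne0$
\end{tabular}
\caption{Integrable boundary equations for BSQ. The remaining component of $z$ is given by the edge equation between $y$ and $z$. For $j=0$, $F(u_y,v_y)=\psi^\tp K\psi$.}\label{tab}
\end{table}

\begin{rmk}
Nonconstant coefficients do occur. For $j=1$ and constant $l,c_1$, the function $w-\frac l2u^2+c_1u$ is a first integral, and $c_2$ may be any rational function of it. Along the boundary of a given solution, however, the coefficients are always constant.
\end{rmk}

\section{Classification for the modified Gel'fand--Dikii systems}\label{sec:mgd}

Here $N\ge3$ is odd and $n+d=2\nu$.

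\subsection{Pattern I}

Put $e_i=E_{ii}\Lambda$ and $f_i=\Lambda^{-1}E_{ii}$. By Lemma \ref{lem:I}, $K_x=J(1+2F_x+O_\infty(-2))$ with $F_x=\sum_i\tau_if_i$ for some rational functions $\tau_i(x)$. Consider the polynomials
\[
\Xi_i=e_ie_{i+1}+\tau_{i+1}e_i-\tau_ie_{i+1}\in\cA_0\,.
\]
Since $[e_ie_{i+1},F_x]=\tau_{i+1}e_i-\tau_ie_{i+1}$, we have $\Xi_i-\theta\,\Xi_i=O_\infty(0)$. So each $\Xi_i$ is invariant.

In pattern I, $\theta$ respects matrix products. Hence $\Xi_i^2=-\tau_i\tau_{i+1}e_ie_{i+1}$ is invariant too. If $\tau_i\tau_{i+1}\ne0$, then $\Xi_i-e_ie_{i+1}$ would be a nonzero invariant of degree $1$, which is impossible. Therefore $\tau_i\tau_{i+1}=0$, and
\[
F_x^2=0\,,\qquad \Xi_i=(1+F_x)^{-1}e_ie_{i+1}(1+F_x)\,.
\]
Now $(\sum_i\Xi_i)^N=\lambda^2$ is invariant, so $\mu=0$. As $\sigma$ is an involution of $p$, this means $\sigma(p)=-p$. Because $N$ is odd, the $\Xi_i$ generate the full matrix algebra over $\CC(\lambda)$. Their invariance therefore determines $K_x$ up to a scalar, and the matrix $J(1+2F_x)$ has this property. So $K_x=J(1+2F_x)$.

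With $b_i=-p\,z_i/y_i$ we have $T=\Lambda^2-\sum_i(b_i+a_{i+1})e_i+\diag(a_ib_i)$. Determinants and leading terms show that the scalar factor in \eqref{zc} is $1$. Put $\tau_i'=\tau_i(z)$. The parts of \eqref{zc} of degrees $1$, $-1$ and $0$ are
\begin{equation}\label{degs}
b_i+a_{i+1}=\tau'_{i-1}-\tau_{i+1}\,,\quad \tau_i'a_ib_i=\tau_ia_{i+1}b_{i+1}\,,\quad
\tau_i(b_i+a_{i+1})+\tau'_{i-1}(b_{i-1}+a_i)=0\,.
\end{equation}
The second equation says that $c_i=\tau_ix_i/x_{i+1}$ is a first integral. If $c_i\ne0$, then $c_{i\pm1}=0$ and the first equation gives $b_i=-a_{i+1}$. So the third equation follows from the other two. Eliminating $\tau'_{i-1}$, we find the unique solution $b_i=-a_{i-1}(a_{i+1}+\tau_{i+1})/(a_{i-1}+\tau_{i-1})$, that is,
\begin{equation}\label{mI}
z_i=\frac{y_{i-1}\,y_i}{x_{i+1}}\cdot\frac{p\,y_{i+1}+c_{i+1}x_{i+2}}{p\,y_{i-1}+c_{i-1}x_i}\,,\qquad c_ic_{i+1}=0\,.
\end{equation}
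As $p\to\infty$ this tends to $z_i=y_iy_{i+1}/x_{i+1}$, which is dominant in $y$ because $N$ is odd. So $z$ is generic for fixed $x$, and the first integrals $c_i$ are constants.

Conversely, for constants $c_i$ with $c_ic_{i+1}=0$, the point \eqref{mI} lies in $X$ and solves \eqref{degs}. The quadrilateral on $y,x,y^*$ exists generically, because $y^*\to y$ as $p\to\infty$ and hence $p\,y_i\ne q\,y_i^*$. So Lemma \ref{lem:zc} applies.

\subsection{Pattern II}

We first express the boundary equation through $K$. Let $\psi_{i+1}=a_i\psi_i$ for all $i\in\ZZ$, and extend $\phi=(K_x(\alpha)\psi)^\tp$ by $\phi_{i+N}=\phi_i/\beta$. Then
\begin{equation}\label{mII}
z_i=\frac qp\,x_i\,\frac{\Omega_{i+1}}{\Omega_i}\,,\qquad \Omega_i=\sum_{j=i}^{i+N-1}\phi_j\psi_j\,.
\end{equation}
Indeed, $\Omega_i-\Omega_{i+1}=(1-\alpha/\beta)\phi_i\psi_i$. So the row vector with entries $\chi_i=\Omega_{i+1}/\psi_{i+1}$ satisfies $\chi L_{xy}(\beta)\propto\phi$. It must then span the left kernel of $L_{zy}(\beta)$, which is \eqref{mII}. Each $\Omega_i$ is the quadratic form of an invertible matrix of odd size, so $z$ exists generically. We also record that
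\begin{equation}\label{Tends}
T=1+O_\infty(-1)\,,\qquad T=\frac pq\diag(z_i/x_i)+O_0(1)\,.
\end{equation}

Suppose that $\sigma$ does not preserve $\{0,\infty\}$. Then some special point is exchanged with an ordinary one, and at least one of the two fixed points is ordinary. Lemma \ref{lem:II} gives $\sum\Delta_P>2\nu$, contrary to Theorem \ref{th:rig}. Hence $\sigma(p)=\mu/p$ or $\sigma(p)=-p$.

\begin{description}
\item[The involution $\sigma(p)=\mu/p$:] rescaling all lattice parameters is a symmetry, so let $\mu=1$. Then $\Lambda^*=\Lambda^{-1}$. The fixed points $\lambda=\pm1$ use up the whole bound $2\nu$. So $\varepsilon=0$ at both of them, all other defects vanish, and all first integrals are constant.

From $\Delta_0=\Delta_\infty=0$ it follows that $K_x$ normalizes $\cA_\infty$. The lattices stable under $\cA_\infty$ are the $\Lambda^k\CC[[\lambda^{-1}]]^N$, as one sees by applying the $f_i$. So $K_x$ shifts this chain, and its leading term at $\infty$ is $D_x\Lambda^k$ with $D_x$ diagonal and invertible. By symmetry, its leading term at $0$ has the same form. By \eqref{dress} and \eqref{Tends}, the leading coefficient of $K'$ is proportional to $D_x\diag(x_i/z_i)$. Therefore, up to a scalar,
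\[
D_x=D:=\diag(c_i/x_i)\,,\qquad c_i\in\CC^*\,.
\]

Normalize $K=K_x$ to be regular and invertible on $\CC^*\setminus\{\pm1\}$, with exponents $(0,\dots,0,d_\pm)$ at $\pm1$, where $d_\pm\in\{0,1,-1\}$. Then
\[
\det K\propto\lambda^j(\lambda-1)^{d_+}(\lambda+1)^{d_-}\,,\qquad K^*=\pm\lambda^{-r}K\,.
\]
Multiplying $K$ by a power of $\lambda$, we may take $r\in\{0,1\}$. Determinants show that the sign is $(-1)^{d_+}$ and that $rN=2j+d_++d_-$. The leading degrees of $K$ are $j$ at $0$ and $j+d_++d_-$ at $\infty$.

If $d_\pm\ge0$, then $K$ is a Laurent polynomial, and these data determine it. If $d_\pm\le0$, the same applies to $K^{-1}$. We obtain seven possibilities:
\begin{equation}\label{seven}
\begin{aligned}
&K=D\,,\qquad K=D\Lambda-\Lambda^{-1}D\,,\qquad K=D\Lambda^{\frac{N+1}2}\pm\Lambda^{\frac{N-1}2}D\,,\\
&K^{-1}=\Lambda D^{-1}-D^{-1}\Lambda^{-1}\,,\qquad K^{-1}=\Lambda^{\frac{N+1}2}D^{-1}\pm D^{-1}\Lambda^{\frac{N-1}2}\,.
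\end{aligned}
\end{equation}
All seven satisfy \eqref{dress}. Indeed, by Lemma \ref{lem:dress} and \eqref{Tends}, $K'$ (or its inverse) is a Laurent polynomial with the same extreme degrees and the same symmetry as $K$ (or its inverse). So it has the same form, with $D$ replaced by a multiple of $\diag(c_i/z_i)$.

There remains the case $d_+=-d_-\ne0$. Then $r=j=0$ and $K^*=-K$. The only pole of $K$ is a simple one at $\lambda_0=1$ or $\lambda_0=-1$, with a residue of rank one. Hence
\[
K=A+\frac{\lambda+\lambda_0}{\lambda-\lambda_0}\,S\,,
\]
with $A$ antisymmetric and $S$ symmetric of rank one. The diagonal of $S$ is that of $K(\infty)$, namely $D$. So $(S_{12}/S_{22})^2=c_1x_2/(c_2x_1)$. This is not the square of a rational function on $X$, and the case does not occur.

\item[The involution $\sigma(p)=-p$, for $N=3$:] the bound is $10$, and $\Delta_0,\Delta_\infty\ge4$. So there is no singular point in $\CC^*$, both defects are at most $6$, and at least one of them equals $4$. If only one equals $4$, all first integrals are constant.

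Take $K=K^*$ to be a Laurent polynomial with monomial determinant. A cyclic relabelling of the components replaces $K$ by $\Lambda^*K\Lambda$, so we may assume that $\det K$ does not depend on $\lambda$. By Lemma \ref{lem:II}, $K$ is then a symmetric matrix independent of $\lambda$, and it satisfies one of the conditions \eqref{iso}. By Lemma \ref{lem:dress}, $K'$ is also independent of $\lambda$, and
\begin{equation}\label{ends}
K=T(\infty)^\tp K'\,T(\infty)=T(0)^\tp K'\,T(0)\,.
\end{equation}
Here $T(\infty)$ is lower unitriangular, and $T(0)$ is upper triangular with diagonal entries $-z_i/x_i$.

Let $K_{33}=K_{23}=0$ and normalize $K_{22}=1$. By \eqref{ends}, $K'$ has the same shape and normalization, and the quantities
\[
c=K_{13}\,,\qquad c_1=x_1^2K_{11}\,,\qquad c_2=x_1^2x_2^2(K_{11}-K_{12}^2)
\]
are unchanged when $(x,K)$ is replaced by $(z,K')$. So they are first integrals. If $K_{11}=K_{12}=0$, then \eqref{mII} gives $z_2=x_2$, while $z_1$ varies freely. In this case \eqref{dress} holds exactly when $c$ is a function of $x_2$. Otherwise $c,c_1,c_2$ are constants. As $K_{12}^2=(c_1x_2^2-c_2)/(x_1x_2)^2$ must be a square, $c_1c_2=0$. This gives the first two of the matrices
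\begin{equation}\label{four}
\begin{gathered}
\begin{pmatrix}0&\kappa x_3&c\\ \kappa x_3&1&0\\c&0&0\end{pmatrix},\qquad
\begin{pmatrix}\kappa^2/x_1^2&\kappa/x_1&c\\ \kappa/x_1&1&0\\c&0&0\end{pmatrix},\\
\begin{pmatrix}0&0&c\,x_2\\0&1/x_2^{2}&\kappa\\c\,x_2&\kappa&0\end{pmatrix},\qquad
\begin{pmatrix}0&0&c\,x_2\\0&1/x_2^{2}&\kappa/x_2\\c\,x_2&\kappa/x_2&\kappa^2\end{pmatrix}.
\end{gathered}
\end{equation}
If instead $K_{11}=K_{12}=0$, normalize $K_{22}=1/x_2^2$. The preserved quantities are then $K_{13}/x_2$, $K_{33}$ and $K_{33}/x_2^2-K_{23}^2$, and the same argument gives the last two matrices.

Conversely, for each matrix in \eqref{four}, the preserved quantities give $K'=K_z$ up to the sign of $\kappa$. To fix the sign, compare in \eqref{ends} the entries $K_{12}$ and $(K^{-1})_{23}$ at $0$ for the first and second matrix, and $K_{23}$ and $(K^{-1})_{12}$ at $\infty$ for the third and fourth. This shows in turn that $K_{12}/x_3$, $x_1K_{12}$, $K_{23}$ and $x_2K_{23}$ are preserved. So \eqref{dress} holds.
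\end{description}

Together with Lemma \ref{lem:zc}, the two subsections prove the following.

\begin{theorem}\label{th:mgd}
Let $N\ge3$ be odd. The nondegenerate integrable boundary equations of mGD$_N$ are as follows.
\begin{enumerate}
\item In pattern I, $\sigma(p)=-p$. The equations are exactly \eqref{mI}, with constants satisfying $c_ic_{i+1}=0$.
\item In pattern II, $\sigma(p)=\mu/p$ or $\sigma(p)=-p$. For $\sigma(p)=\mu/p$, rescaled to $\mu=1$, the equations are exactly \eqref{mII} with $K$ in one of the seven families \eqref{seven}.
\item For $N=3$, pattern II and $\sigma(p)=-p$, the equations are, up to cyclic relabelling, exactly \eqref{mII} with $K$ in \eqref{four}. Here $c\ne0$ and $\kappa$ are constants, except that for $\kappa=0$ the coefficient $c$ may be any nonzero rational function of $x_2$.
\end{enumerate}
\end{theorem}

\begin{rmk}
Some of these equations are very simple. For $K=D\Lambda-\Lambda^{-1}D$ the sum $\Omega_i$ telescopes, and \eqref{mII} becomes $c_{i-1}\,x_iz_i=c_i\,y_{i-1}y_i$.
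\end{rmk}

\section{Conclusion}\label{sec:con}

We have classified the nondegenerate rational integrable boundary equations of the lattice Boussinesq and lattice modified Boussinesq systems. For these systems, the linearity of the dual equation, which is the starting assumption of the scalar theory in \cite{CVZ,SZ}, is a consequence of the boundary consistency. Every equation in our lists comes with an explicit boundary matrix, which is the input needed for the open boundary reductions of \cite{CVZ}.

Several cases are not settled here. Theorems \ref{th:lin} and \ref{th:rig} hold for mGD$_N$ with any $N\geq2$, but we have not listed the solutions for even $N$, nor those of pattern II with $\sigma(p)=-p$ and $N\ge5$. We have not considered degenerate boundary equations, or the other systems in Hietarinta's list \cite{Hie}. Finally, the case $d_+=-d_-\neq0$ in Section \ref{sec:mgd} was excluded only by a square root. This suggests that further boundary equations exist on finite covers of $X$.

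\end{document}
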